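\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\gls}{\texttt{GLS}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ty}{\tilde y}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{The Optimal Estimator for Linear Regression\\ from Strategic Data Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a regression model is a public good and precise data is costly, data sources free-ride, and generalized least squares (GLS) converges slowly. Gast, Ioannidis, Loiseau and Roussillon showed that a class of linear unbiased estimators improves on GLS by at most a constant factor. They left open what more general estimators can achieve, and whether an estimator can elicit precisions truthfully.

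We answer both questions for the Gaussian linear model with a Gaussian prior. Costs are private, precisions are hidden, labels can be falsified, and there are no payments. We prove an information inequality for every equilibrium of every mechanism, assuming only that the estimate has a finite moment of some order above two. We then construct a one-round, exactly truthful estimator that attains it asymptotically. If precision $\lambda$ costs a multiple of $\lambda^p$, with $p>1$, the optimal risk with $n$ sources is of order $n^{-(p-1)/(p+1/2)}$, against $n^{-(p-1)/(p+1)}$ for GLS, and we find the exact constant. Every optimal mechanism is asymptotically equivalent to GLS shrunk so far that squared bias makes up a fraction $1/(2p+1)$ of its risk. No unbiased mechanism beats the GLS rate, and with linear costs no mechanism is consistent.
\end{abstract}

\section{Introduction}

Classical estimation theory takes the quality of the data as given. In surveys, citizen science and collaborative learning, quality is chosen by people who bear its cost and share the benefit of the result. Their choice depends on what the analyst will do with the data. An estimator is then an incentive scheme as well as a statistical procedure, and the classical optimality theorems no longer say which one to use.

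Gast, Ioannidis, Loiseau and Roussillon~\cite{gast}, extending~\cite{il}, formalized this for linear regression. Each of $n$ agents chooses the precision of one label. She pays a disclosure cost for it, and all agents pay a common estimation cost. They showed that generalized least squares (\gls) is within a constant factor of every estimator that differs from it by a fixed unbiased linear correction. Roussillon, Gast, Loiseau and Mertikopoulos~\cite{rglm} then found that \gls{} does badly in large populations. If precision $\lambda$ costs $\lambda^p$, its equilibrium risk is of order $n^{-(p-1)/(p+1)}$, and for $p=1$ it is inconsistent.

These results do not tell us whether the loss is due to the estimator or to the problem. The closing section of~\cite{gast} asks about estimators that depend arbitrarily on the precisions, about truthful reporting of precisions, and about incomplete information. We treat the three together. Our analyst sees neither costs, nor precisions, nor true labels. She may commit to any protocol, as long as its only outcome is one public estimate. Since a lie can be evaluated only against some belief about the truth, we give the regression vector a prior, which~\cite{gast} did not need.

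Our contributions are as follows.
\begin{itemize}
\item[$(i)$] We prove a strategic information inequality (Theorem~\ref{thm:ineq}). It covers nonlinear, randomized and interactive mechanisms, subject to a moment condition. If $A$ is the information matrix of the agents' data and $e$ is the total incentive needed to make them collect it, then to leading order
\begin{equation}\label{eq:informal}
\text{risk}\ \ge\ \tr A^{-1}+\frac{e^2}{\text{prior variance}} .
\end{equation}
The first term is the Aitken bound. The second is the price of incentives, which has to be paid in bias.
\item[$(ii)$] We construct an estimator that attains~\eqref{eq:informal} (Theorem~\ref{thm:truth}). Each agent sends a precision and a label, once. The public risk then acts on each agent exactly as a quadratic scoring rule, so truthful reporting is an exact equilibrium.
\item[$(iii)$] We obtain an Aitken-type theorem for arbitrary mechanisms (Theorem~\ref{thm:opt}). It gives the optimal risk with its exact constant, and shows that the optimal estimator is asymptotically unique. The improvement over \gls{} is polynomial in $n$, although our analyst observes less than the analyst of~\cite{gast}.
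\item[$(iv)$] We determine the optimal rate and the order of the optimal price of stability for smooth homogeneous estimation costs (Theorem~\ref{thm:pos}). We also show that the barrier needs both falsifiable labels and a prior. If either is removed and costs are known, the social optimum can be approached (Proposition~\ref{prop:free}).
\end{itemize}

For example, suppose the agents estimate a standard normal mean at cost $\lambda^2$. The social optimum has risk of order $n^{-2/3}$, and \gls{} has equilibrium risk $(2/n)^{1/3}$. The best risk of any mechanism is $(5+o(1))(8n)^{-2/5}$. The gain comes from a simple effect. Shrinking an estimate by a factor $1-b$ costs order $b^2$ in risk. But it makes the risk sensitive, at order $b$, to the amount of signal in the reports.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} defines the game. Sections~\ref{sec:ineq} and~\ref{sec:truth} give the lower bound and the estimator. Section~\ref{sec:aitken} combines them, Section~\ref{sec:pos} treats efficiency, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

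\section{Related Work}\label{sec:related}

\paragraph{Regression as a Public Good.}
The closest works are~\cite{gast,il,rglm}, from which we take the cost structure and the benchmarks. Their agents choose a precision but do not falsify labels, and their estimators are linear and unbiased. For averaging, Chessa, Grossklags and Loiseau~\cite{chessa} raise contributions by restricting the precisions that agents may choose. This requires precision to be observable.

\paragraph{Payments and Excludable Models.}
Payments based on peer comparison can buy both effort and honesty~\cite{mrz,cai,cummings}. Without money, one can give a worse model to agents who contribute less~\cite{karimireddy}. Chen, Zhu and Kandasamy~\cite{czk} deter fabrication by corrupting each agent's output with noise that grows with her disagreement with the others. We borrow the idea of noise as a penalty. These methods reward or punish agents individually, whereas in our game everyone receives the same estimate.

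\paragraph{Strategyproof Regression.}
In~\cite{dekel,cpps,huang}, labels are free and each agent wants an accurate prediction at her own point. Our agents agree about the estimate, and the conflict is over who pays for it.

\paragraph{Information Acquisition in Committees.}
The idea that commitment to a statistically suboptimal rule can buy effort is well known. Li~\cite{li} shows that a conservative rule mitigates free-riding in a binary decision, and the optimal committees of~\cite{gy,gs} can be inefficient ex post. Our shrinkage is a form of Li's conservatism. Martinelli~\cite{martinelli} shows that large elections aggregate costly information when costs are flat enough near zero. These works concern binary decisions. To our knowledge, the optimal estimation rate over all mechanisms was not known, even for one mean and identical agents.

\paragraph{Moral Hazard in Teams.}
Collective penalties go back to Holmstr\"om~\cite{holmstrom}, and rare large penalties to Mirrlees~\cite{mirrlees}. Legros and Matthews~\cite{lm} identify deviations that cannot be attributed to one agent as the obstacle to efficiency. Sugaya and Wolitzky~\cite{sw} bound collective incentives in large groups, and Best et al.~\cite{best} discipline many biased senders by burning surplus. In our lower bound the agents' deviations add up to a change in the unknown parameter. This is why it holds even with unbounded penalties. Its analytic tools are Stein's identity~\cite{stein} and the argument behind the van Trees inequality~\cite{gl}.

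\section{Model Description}\label{sec:model}

\paragraph{Notational conventions.}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Limits are taken as $n\to\infty$, with the dimension, the prior and the constants in our assumptions fixed. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants. All asymptotic bounds are uniform over agents.

\subsection{Linear Model with Costly Precision}

Agent $i\in N=\{1,\dots,n\}$ has a public feature vector $x_i\in\R^d$ with $0<\|x_i\|\le1$. The model $\beta$ has prior $\mathcal N(0,\Sigma)$. Let $\sigma>0$ be the smallest eigenvalue of $\Sigma$, and put
\[
\tau=\tr\Sigma,\qquad \theta_i=x_i^T\beta,\qquad s_i=x_i^T\Sigma x_i .
\]
Agent $i$ privately chooses a precision $\lambda_i\in[0,\lmax]$, pays $c_i(\lambda_i)$, and then privately observes
\[
y_i=\theta_i+Z_i/\sqrt{\lambda_i}.
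\]
The $Z_i$ are standard normal, independent of each other and of $\beta$. Precision $0$ gives no information. Thus the disclosure cost is a cost of effort.

\subsection{Mechanisms and Equilibria}

A \emph{mechanism} is a protocol with finitely many rounds, to which the analyst commits. In each round the analyst and the agents may exchange arbitrary messages. These are measurable functions of what the sender has seen and of her private randomness. Each agent makes her measurement at most once, at a time of her choice. At the end the analyst publishes $\hat\beta\in\R^d$. An \emph{estimator} is a one-round mechanism in which agent $i$ sends a pair $(\tl_i,\ty_i)$. She is \emph{truthful} if she sends $(\lambda_i,y_i)$.

A strategy profile determines the error $\Delta=\hat\beta-\beta$, the error matrix $M=\E[\Delta\Delta^T]$, and the \emph{risk} $R=\tr M$. Expectations include the prior. Agent $i$ minimizes
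\[
J_i=\E\,c_i(\lambda_i)+F(M),
\]
where $F(M)=\infty$ if $R=\infty$. For an unbiased estimate and known costs, this is the cost used in~\cite{gast}. Our main case is $F=\tr$.

An \emph{equilibrium} is a profile, possibly mixed, in which no agent can lower $J_i$ alone. It is \emph{regular} if $\E\|\hat\beta\|^{2+\delta}<\infty$ for some $\delta>0$. No uniformity in $n$ is required. Regularity is automatic if the estimate is bounded. It ensures that a slight reduction in effort does not cause an infinite expected loss.

\paragraph{Main Assumptions.}
The following two assumptions hold throughout.
\begin{assumption}\label{as:c}
The functions $c_i$ are random, and independent of each other, of $\beta$ and of the noise. Their laws are public, and agent $i$ knows $c_i$. Each $c_i$ is nonnegative, nondecreasing, convex and continuously differentiable, with $\E c_i(\lmax)<\infty$.
\end{assumption}
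\begin{assumption}\label{as:F}
On positive definite matrices, $F$ is nonnegative, convex, differentiable and homogeneous of degree $q\ge1$, and its gradient is positive definite.
\end{assumption}

\paragraph{Additional Assumptions.}
Some results also use one or both of the following, with a fixed $\gamma\in(0,1]$.
\begin{assumption}\label{as:p}
We have $c_i(\lambda)=r_i\lambda^p$, where $p>1$ is fixed and $r_i\in[\gamma,1/\gamma]$.
\end{assumption}
\begin{assumption}\label{as:x}
Let $\Pi_i$ be the orthogonal projection onto $x_i^\perp$. We have $\|x_i\|\ge\gamma$ and $\frac1n\sum_ix_ix_i^T\succeq\gamma I$. Moreover, for every $d\times d$ matrix $L$ of trace zero,
\[
\frac1n\sum_i\|\Pi_iLx_i\|^2\ge\gamma\|L\|_F^2 .
\]
\end{assumption}
The last condition is void for $d=1$. In general it says that the design does not split into separate regressions on complementary subspaces. Suppose the features are sampled from a law on $\{\gamma_0\le\|x\|\le1\}$, $\gamma_0>0$, whose support contains $d+1$ vectors, any $d$ of them linearly independent. A matrix having all of these as eigenvectors is scalar. So Assumption~\ref{as:x} holds, for some $\gamma$, almost surely for all large $n$.

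\section{An Information Inequality for Nash Equilibria}\label{sec:ineq}

We attach to a profile its \emph{information matrix}, its \emph{total incentive} and its \emph{shrinkage}:
\[
A=\sum_i\E[\lambda_i]\,x_ix_i^T,\qquad e=\sum_i\E[\lambda_ic_i'(\lambda_i)],\qquad b=-\frac{\E[\beta^T\Delta]}{\tau}.
\]
If $\E[\hat\beta\mid\beta]$ is a fixed multiple of $\beta$, that multiple is $1-b$.

\begin{theorem}\label{thm:ineq}
Every regular equilibrium of every mechanism has the following properties.
\begin{itemize}
\item[(i)] With $W=\nabla F(M)$,
\[
e\le-\E[\beta^TW\Delta]+\frac d2\tr(WM).
\]
In particular, if $F=\tr$ then $e\le b\tau+dR/2\le\sqrt{\tau R}+dR/2$.
\item[(ii)] If $R<\sigma$, then $A$ is invertible and $R\ge b^2\tau+\big(1-\sqrt{R/\sigma}\big)^2\tr A^{-1}$.
\end{itemize}
Hence, if $F=\tr$ and $R<\sigma$,
\begin{equation}\label{eq:main}
R\ \ge\ \frac{(e-dR/2)_+^2}{\tau}+\Big(1-\sqrt{R/\sigma}\Big)^2\tr A^{-1}.
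\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:ineq}, uses one deviation. An agent lowers her precision by the factor $(1-\varepsilon)^2$ and multiplies her label by $1-\varepsilon$. The noise in her label keeps its usual variance, and only the signal is weakened. Each agent must be deterred from doing this. But if all of them did it, the data would look exactly like honest data from the model $(1-\varepsilon)\beta$. No cross-checking can detect that. To first order the individual deviations add up to this joint one, so the sum of all the deterrents is controlled by the bias.

\begin{corollary}\label{cor}
Let $F=\tr$, and consider any regular equilibrium of any mechanism.
\begin{itemize}
\item[(i)] If $c_i'\ge\kappa>0$ for all $i$, then $R\ge\min\{\sigma/4,\ d\,(\kappa^2/(25\tau))^{1/3}\}$, whatever $n$ is.
\item[(ii)] Under Assumption~\ref{as:p}, suppose that in equilibrium $\hat\beta$ is unbiased given $\beta$, or is the analyst's posterior mean. Then $R=\Omega(n^{-(p-1)/(p+1)})$.
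\end{itemize}
\end{corollary}

By part (i), the inconsistency found in~\cite{rglm} for linear costs cannot be cured by any mechanism in this model. By part (ii), neither nonlinearity nor interaction improves on the \gls{} rate if the estimate is unbiased or optimal ex post.

\section{A Truthful Estimator}\label{sec:truth}

We now show that~\eqref{eq:main} is asymptotically attained. Let $F=\tr$, and put $\rho_i(\lambda)=\lambda/(\lambda+1/s_i)$. Given her measurement, agent $i$'s posterior for $\theta_i$ has mean $\rho_i(\lambda_i)y_i$ and variance $1/(\lambda_i+1/s_i)$. Suppose she were fined $w_i>0$ times the squared error of her reported posterior mean. She would then be truthful and choose
\begin{equation}\label{eq:star}
\lambda_i^*=\arg\min_{\lambda\in[0,\lmax]}\Big\{c_i(\lambda)+\frac{w_i}{\lambda+1/s_i}\Big\}.
\end{equation}
This precision is random because $c_i$ is. The next theorem simulates all $n$ fines with one public estimate. In it, $A$, $e$ and the expectation $\E^*$ refer to the profile in which all agents choose $\lambda_i^*$ and are truthful.

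\begin{theorem}\label{thm:truth}
Let $F=\tr$ and let Assumption~\ref{as:x} hold. Let $w_i>0$ be deterministic weights and $\ell=\ell_n$ a scale. Suppose that, for a constant $C$,
\[
w_i\le Cw_j\quad\text{and}\quad\lambda_i^*\in\mathcal I:=[\ell/C,C\ell]\subset(0,\lmax)\qquad\text{for all }i,j\text{ and all costs},
\]
and that $e\to0$ and $n\ell e\to\infty$. Then for all large $n$ there is an estimator with the following properties.
\begin{itemize}
\item[(i)] Suppose that all agents $j\ne i$ choose $\lambda_j^*$ and are truthful. Then, under any strategy of agent $i$,
\begin{equation}\label{eq:score}
R=C_i+w_i\,\E\big(\rho_i(\tl_i)\ty_i-\theta_i\big)^2,
\end{equation}
where $C_i$ does not depend on that strategy. Thus truthfulness is optimal after any choice of precision, and choosing $\lambda_i^*$ and being truthful is an equilibrium.
\item[(ii)] This equilibrium is regular, and its risk is $(1+o(1))\,(e^2/\tau+\tr A^{-1})$.
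\end{itemize}
\end{theorem}

By~\eqref{eq:main}, no mechanism can induce the same precisions in a regular equilibrium with asymptotically smaller risk. We describe the estimator here and analyze it in Appendix~\ref{app:truth}.

\paragraph{Parameters.}
A report with $\tl_i\notin\mathcal I$ is first replaced by the report that has the nearest precision in $\mathcal I$ and the same value of $\rho_i(\tl_i)\ty_i$. Define
\[
e_i(\lambda)=\frac{w_i\lambda}{(\lambda+1/s_i)^2},\qquad\bar e_i=\E\,e_i(\lambda_i^*).
\]
The first-order condition of~\eqref{eq:star} gives $\sum_i\bar e_i=e$. Put $k=\sqrt{n\ell e}$ and $t=e^2/\sqrt k$. Let $b$ be the smaller root of
\begin{equation}\label{eq:b}
b(1-b)=e/\tau+t .
\end{equation}

\paragraph{Linear part.}
Before seeing the reports, split $N$ into $K=\lfloor n/k\rfloor$ blocks that each resemble the whole population (Lemma~\ref{lem:part}). Let $N_1$ be the union of $\lfloor K/2\rfloor$ blocks, and $N_2$ the union of the rest. Put $\pi_B=\sum_{i\in B}\bar e_i/e$ for a block $B$, and $\omega_j=\sum_{B\subset N_j}\pi_B$. For $i\in B$ let
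\[
g_i=\pi_B\Big(\sum_{l\in B}\tl_lx_lx_l^T\Big)^{-1}\tl_ix_i,
\]
and define
\[
\tilde\beta=\sum_{i\in N}g_i\ty_i,\qquad\tilde\beta_j=\frac1{\omega_j}\sum_{i\in N_j}g_i\ty_i\quad(j=1,2).
\]
These are weighted averages of the blocks' \gls{} estimates.

\paragraph{Audits.}
Fix a block $B\subset N_j$. Let $P$ be the orthogonal projection of $\R^B$ onto $\{z:\sum_{i\in B}z_ix_i=0\}$, and let $z=P\ty_B$ be the vector of residuals. Fix a cyclic order on $B$, and write $i^+$ for the successor of $i$. As functions of the precisions reported in $B$, choose numbers $a_i>0$ and vectors $D_i\in\R^d$ such that, for all $i\in B$,
\begin{gather}
\sum_{l\in B}a_lP_{il}^2+\big((1-b)^2+t/\omega_j\big)\|g_i\|^2=w_i\rho_i(\tl_i)^2,\label{eq:a}\\
\sum_{l\in B}x_lD_l^T=0,\qquad
x_i^T\Sigma\Big(\frac e\tau g_i+D_i\Big)=e_i(\tl_i)-e_{i^+}(\tl_{i^+})+\bar e_{i^+}.\label{eq:D}
\end{gather}
Lemma~\ref{lem:alg} provides explicit solutions. Put
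\[
\phi_i(\lambda)=w_i\big[(1-\rho_i(\lambda))^2-\E(1-\rho_i(\lambda_i^*))^2\big],\qquad
\nu_i=\E^*(x_i^T\tilde\beta_{3-j}-\theta_i)^2 .
\]
The audit of $B$ against a vector $u\in\R^d$ is
\[
h_B(u)=\sum_{i\in B}\Big[a_iz_i^2-2z_iD_i^Tu+\phi_i(\tl_i)\big((x_i^Tu)^2-\nu_i\big)\Big]-\E^*\sum_{i\in B}a_iz_i^2 .
\]

\paragraph{Output.}
Let $T_j=t(1+\omega_j\|\tilde\beta_j\|^2)$, and let $\zeta$ be an independent uniform unit vector. The analyst publishes
\begin{equation}\label{eq:est}
\hat\beta=(1-b)\tilde\beta+\sqrt v\,\zeta,\qquad
v=\sum_{j=1}^2T_{3-j}\prod_{B\subset N_j}\Big(1+\frac{h_B(\tilde\beta_{3-j})}{T_{3-j}}\Big).
\end{equation}
We will show that every factor is positive, for all reports.

The shrinkage rewards an agent for a report that is correlated with the truth. It also invites her to exaggerate, and the terms $a_iz_i^2$ stop her. The vectors $D_i$ move incentives between agents without changing their total. The last two terms in~\eqref{eq:D} balance this total in each block, as in the expected-externality mechanism~\cite{agv}. The terms $\phi_i$ cancel a leftover dependence on the reported precision.

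Finally, the product in~\eqref{eq:est} makes the audits almost free. A sum of nonnegative penalties, one for each block, would add order $e$ to the risk. In the product every other factor has mean one, so each agent still faces her own audit in full. Yet $\E^*v=O(t)=o(e^2)$.

\section{An Aitken-Type Theorem for Arbitrary Mechanisms}\label{sec:aitken}

Aitken's theorem~\cite{aitken} names the best estimator and gives its variance. We can now do the same for strategic sources. Under Assumption~\ref{as:p}, define effective costs $\bar r_i=(\E\,r_i^{-1/(p-1)})^{-(p-1)}$. The features and costs enter only through the value of a convex design problem,
\begin{equation}\label{eq:V}
V_n=\min\Big\{\tr\Big(\frac1n\sum_iu_ix_ix_i^T\Big)^{-1}:\ u\in\R_+^n,\ \frac1n\sum_i\bar r_iu_i^p\le1\Big\}.
\end{equation}
Under Assumption~\ref{as:x} we have $V_n\asymp1$. Put
\[
R_n^*=(2p+1)\left(\frac{(V_n/2)^{2p}}{\tau\,(pn)^{2p-2}}\right)^{1/(2p+1)}\ \asymp\ n^{-(p-1)/(p+1/2)} .
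\]

\begin{theorem}\label{thm:opt}
Let $F=\tr$, and let Assumptions~\ref{as:p} and~\ref{as:x} hold.
\begin{itemize}
\item[(i)] The infimum of the risk over all mechanisms and all their regular equilibria is $(1+o(1))R_n^*$. A truthful equilibrium of the estimator~\eqref{eq:est} has risk $(1+o(1))R_n^*$.
\item[(ii)] Let $U=\sum_i\lambda_ix_i(y_i-\theta_i)$. Every sequence of regular equilibria with risk $(1+o(1))R_n^*$ has $b>0$ for large $n$, and satisfies
\[
\frac{b^2\tau}{R}\to\frac1{2p+1},\qquad
\E\big\|\hat\beta-(1-b)(\beta+A^{-1}U)\big\|^2=o(R).
\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:opt}. When the precisions are deterministic, $\beta+A^{-1}U$ is exactly the \gls{} estimate computed from the true data. So every optimal mechanism uses the relative weights of \gls{} and then shrinks the result. The shrinkage is of order $\sqrt R$, far more than the order $R$ that a posterior mean would apply. The share of the risk due to bias depends only on $p$.

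\section{Price of Stability}\label{sec:pos}

We return to a general $F$. The social cost of a profile is $\sum_i\E c_i(\lambda_i)+nF(M)$. Following~\cite{gast}, we compare it with the best that \gls{} achieves with obedient agents:
\[
\opt=\min_{\lambda\in[0,\lmax]^n}\Big\{\sum_i\E c_i(\lambda_i)+nF\Big(\big(\textstyle\sum_i\lambda_ix_ix_i^T\big)^{-1}\Big)\Big\}.
\]
For monomial costs, \gls{} has equilibrium estimation cost of order $n^{-q(p-1)/(p+q)}$~\cite{rglm}. Its worst-case price of stability is of order $n^{q/(p+q)}$~\cite{gast}.

\begin{theorem}\label{thm:pos}
Under Assumptions~\ref{as:p} and~\ref{as:x}, with infima over all mechanisms and all their regular equilibria,
\[
\inf F(M)\asymp n^{-\frac{q(p-1)}{p+q-1/2}},\qquad
\inf\frac{\text{social cost}}{\opt}\asymp n^{\frac{q}{p+q}\cdot\frac{p+2q}{2p+2q-1}} .
\]
One truthful estimator attains both orders.
\end{theorem}

The proof is in Appendix~\ref{app:pos}. Both exponents improve on those of \gls{} for every $p>1$, but the inefficiency remains polynomial. The next result locates its cause.

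\begin{proposition}\label{prop:free}
Let $F=\tr$, let Assumptions~\ref{as:p} and~\ref{as:x} hold, and let the $r_i$ be known. Change the game in either of the following ways.
\begin{itemize}
\item[(a)] Precisions are hidden, but agents cannot alter their labels.
\item[(b)] Precisions are hidden and labels can be altered, but there is no prior, and the estimation cost is $\sup_{\beta\in\R^d}\E[\|\Delta\|^2\mid\beta]$.
\end{itemize}
Then for all large $n$ and every $\varepsilon>0$, some unbiased estimator has a truthful equilibrium with social cost at most $(1+\varepsilon)\opt$.
\end{proposition}

Appendix~\ref{app:free} proves this with penalties of high degree, a device taken from~\cite{mirrlees,czk}. Theorem~\ref{thm:ineq} shows that no such device works once agents can falsify labels and have a Gaussian prior, however diffuse it is.

\section{Concluding Remarks}\label{sec:concl}

With unverifiable data and no payments, bias is what buys effort. Theorem~\ref{thm:ineq} gives the rate of exchange and Theorem~\ref{thm:truth} attains it. Together they identify the optimal estimator and its risk.

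Our results have limits. They concern the best equilibrium of a mechanism, and~\eqref{eq:est} may have others. By~\eqref{eq:score}, an agent is indifferent among reports with the same posterior mean, so truthfulness about precision is optimal but not strictly so. The added noise is negligible in mean square and has all moments, but its incentives can rest on rare large values. We have not tried to optimize finite-sample performance.

The construction also uses Gaussianity, public features, and knowledge of the prior and of the cost distributions. The lower bounds on the rate extend to other smooth priors, as noted in Appendix~\ref{app:ineq}. It is open whether they are attained there, and whether the optimal risk can be guaranteed in every nontrivial equilibrium.

\appendix

\section{Proof of Theorem~\ref{thm:ineq} and Corollary~\ref{cor}}\label{app:ineq}

\paragraph{The score.}
Replace $y_i$ by the equivalent observation $Y_i=\sqrt{\lambda_i}\,\theta_i+Z_i$. An agent who never measures is treated as measuring at the end with precision $0$. Let $\mathcal H$ consist of all cost functions, all private randomness and all the $Y_i$. It determines the messages, the precisions and $\hat\beta$.

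Order the measurements in time, breaking ties by index. The identity and precision of the next agent to measure are determined by the costs, the private randomness and the earlier observations. This has two consequences.

First, given $\beta$, the vector $U=\sum_i\sqrt{\lambda_i}Z_ix_i$ is a sum of martingale differences. Hence
\begin{equation}\label{eq:U}
\E[U\mid\beta]=0,\qquad\E[UU^T]=A.
\end{equation}

Second, the density of $\beta$ given $\mathcal H$ is proportional to
\[
\exp\Big(-\tfrac12\beta^T\Sigma^{-1}\beta-\tfrac12\sum_i\big(Y_i-\sqrt{\lambda_i}\,x_i^T\beta\big)^2\Big).
\]
This is a nondegenerate Gaussian, so $M$ is positive definite whenever it is finite. Its logarithmic gradient is $S=U-\Sigma^{-1}\beta$. For a polynomial $f$ in $\beta$ with $\mathcal H$-measurable coefficients, integration by parts gives
\begin{equation}\label{eq:stein}
\E[fS\mid\mathcal H]=-\E[\nabla_\beta f\mid\mathcal H].
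\end{equation}
Both $\beta$ and $U$ have all moments. By regularity and H\"older's inequality, all the expectations below are therefore finite.

\paragraph{Proof of (i).}
Fix $i$ and a small $\varepsilon>0$. Whenever her strategy calls for precision $\lambda_i$, let agent $i$ use $(1-\varepsilon)^2\lambda_i$ instead. She observes $(1-\varepsilon)\sqrt{\lambda_i}\,\theta_i+Z_i$. She then continues as if she had used $\lambda_i$ and this observation were $Y_i$.

Only one factor in the joint density of $\beta$ and this simulated history changes. Its likelihood ratio with respect to equilibrium play is
\[
L_\varepsilon=\exp\big(-\varepsilon\sqrt{\lambda_i}\,\theta_iZ_i-\varepsilon^2\lambda_i\theta_i^2/2\big).
\]
So the new error matrix is $M_\varepsilon=\E[\Delta\Delta^TL_\varepsilon]$. The law of $(c_i,\lambda_i)$ does not change, because this pair is determined before the measurement. The equilibrium condition gives
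\begin{equation}\label{eq:dev}
F(M_\varepsilon)-F(M)\ge\E\big[c_i(\lambda_i)-c_i((1-\varepsilon)^2\lambda_i)\big].
\end{equation}

For $0\le\varepsilon\le\varepsilon_0\le1$,
\[
|\partial_\varepsilon L_\varepsilon|\le\big(\sqrt{\lmax}\,|\theta_iZ_i|+\lmax\theta_i^2\big)\exp\big(\varepsilon_0\sqrt{\lmax}\,|\theta_iZ_i|\big).
\]
Since $\theta_i$ and $Z_i$ are Gaussian, the right side has a finite moment of order $(2+\delta)/\delta$ if $\varepsilon_0$ is small. By H\"older's inequality we may differentiate $M_\varepsilon$ under the expectation. Divide~\eqref{eq:dev} by $\varepsilon$, let $\varepsilon\downarrow0$, and apply Fatou's lemma on the right. This gives
\[
2\,\E[\lambda_ic_i'(\lambda_i)]\le-\E\big[(\Delta^TW\Delta)\sqrt{\lambda_i}\,\theta_iZ_i\big].
\]

Now sum over $i$. We have $\sum_i\sqrt{\lambda_i}\,\theta_iZ_i=\beta^TU=\beta^TS+\beta^T\Sigma^{-1}\beta$. The last term is nonnegative, and so is $\Delta^TW\Delta$. Using~\eqref{eq:stein} in each coordinate,
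\[
2e\le-\E\big[(\Delta^TW\Delta)\,\beta^TS\big]
=\E\big[\operatorname{div}_\beta\big((\Delta^TW\Delta)\beta\big)\big]
=d\tr(WM)-2\,\E[\beta^TW\Delta].
\]
For $F=\tr$ we have $W=I$, and $b\tau\le\sqrt{\tau R}$ by the Cauchy--Schwarz inequality.

\paragraph{Proof of (ii).}
Define the matrix $H$ by $\E[\Delta\beta^T]=-H\Sigma$, so that $b=\tr(H\Sigma)/\tau$. By~\eqref{eq:stein}, $\E[\Delta S^T]=I$. Hence $\E[\Delta U^T]=I-H$.

The vector $-H\beta$ is the least squares projection of $\Delta$ on $\beta$. Therefore
\[
\sigma\|H\|^2\le\E\|H\beta\|^2\le R.
\]
If $R<\sigma$, then $I-H$ is invertible. So is $A$, since $Au=0$ implies $U^Tu=0$ almost surely, and hence $(I-H)u=0$.

By~\eqref{eq:U}, $\beta$ and $U$ are uncorrelated. Projecting on both gives
\[
\Delta=-H\beta+(I-H)A^{-1}U+\Delta^\perp,
\]
where $\Delta^\perp$ is uncorrelated with $\beta$ and $U$. Since $\tr((H-bI)\Sigma)=0$, we obtain
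\begin{equation}\label{eq:pyth}
R=b^2\tau+\E\|(H-bI)\beta\|^2+\tr\big((I-H)A^{-1}(I-H)^T\big)+\E\|\Delta^\perp\|^2 .
\end{equation}
The third term is at least $(1-\|H\|)^2\tr A^{-1}$. This proves (ii), and~\eqref{eq:main} follows.\qed

\paragraph{Proof of Corollary~\ref{cor}.}
We may assume $R\le\sigma/4$. Theorem~\ref{thm:ineq}(ii) and $\tr A^{-1}\ge d^2/\tr A$ give
\begin{equation}\label{eq:crude}
R\ge\frac{d^2}{4\sum_i\E\lambda_i}.
\end{equation}
In case (i), $R\le\tau/(4d)$, so
\[
\kappa\sum_i\E\lambda_i\le e\le\sqrt{\tau R}+dR/2\le\tfrac54\sqrt{d\tau R}.
\]
Substituting in~\eqref{eq:crude} proves the claim.

Under Assumption~\ref{as:p}, Jensen's inequality gives $e\ge p\gamma n(\frac1n\sum_i\E\lambda_i)^p$. So~\eqref{eq:crude} yields, for any $F$,
\begin{equation}\label{eq:Re}
R^pe\ge p\gamma\,(d^2/4)^p\,n^{1-p}.
\end{equation}
An unbiased estimate has $b=0$. A posterior mean has $\E[\hat\beta^T\Delta]=0$, and hence $b\tau=R$. In both cases $e\le(1+d/2)R$, and (ii) follows from~\eqref{eq:Re}.\qed

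\paragraph{Other priors.}
Suppose $\beta$ has a positive $C^1$ density $\psi$ with sub-Gaussian tails. Suppose also that $\nabla\log\psi$ grows at most polynomially and that $\beta^T\nabla\log\psi(\beta)\le K_0$. The same argument applies with $S=U+\nabla\log\psi(\beta)$. It gives the first inequality of Theorem~\ref{thm:ineq}(i) with $d+K_0$ in place of $d$. From $\E[\Delta^TS]=d$ it also gives $R\ge d^2/(\tr A+\E\|\nabla\log\psi\|^2)$. Our lower bounds on the order of the risk use only these two facts.

\section{Proof of Theorem~\ref{thm:truth}}\label{app:truth}

We begin with two lemmas.

\begin{lemma}\label{lem:part}
Let $\xi_1,\dots,\xi_n$ lie in a fixed bounded subset of $\R^m$, and let $n/K\to\infty$. Then $N$ has a partition into $K$ blocks, of sizes $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$, in which the average of $\xi_i$ over every block is within $o(1)$ of the average over $N$.
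\end{lemma}
\begin{proof}
Divide the set into $O(\eta^{-m})$ cells of diameter at most $\eta$. List the indices cell by cell, and deal them cyclically to the blocks. Each block receives a $1/K$ share of each cell, up to one element. The averages thus differ by $O(\eta+\eta^{-m}K/n)$. Let $\eta\to0$ slowly.
\end{proof}

\begin{lemma}\label{lem:alg}
Let the features in a set $B$ satisfy Assumption~\ref{as:x}, with averages over $B$ and with constant $\gamma/2$. Let $P$ be the projection defined in Section~\ref{sec:truth}.
\begin{itemize}
\item[(a)] If $|B|$ is large, then for every $f\in\R^B$ there is a unique $a\in\R^B$ with $\sum_la_lP_{il}^2=f_i$ for all $i$. It satisfies $\|a-f\|_\infty=O(\|f\|_\infty/|B|)$.
\item[(b)] For every $\delta\in\R^B$ with $\sum_i\delta_i=0$ there are vectors $D_i$, linear in $\delta$, such that $\sum_ix_iD_i^T=0$, $x_i^T\Sigma D_i=\delta_i$ and $\|D_i\|=O(\|\delta\|_\infty)$.
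\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $1-P_{ii}=x_i^T(\sum_{l\in B}x_lx_l^T)^{-1}x_i=O(1/|B|)$. Since $P$ is a projection, $\sum_{l\ne i}P_{il}^2=P_{ii}(1-P_{ii})$. So the matrix $(P_{il}^2)$ is within $O(1/|B|)$ of the identity in the $\ell_\infty$ operator norm.

(b) Let $\mathcal T(L)=|B|^{-1}\sum_i\Pi_iLx_ix_i^T$. This matrix has trace zero, and
\[
\tr(L^T\mathcal T(L))=|B|^{-1}\sum_i\|\Pi_iLx_i\|^2 .
\]
Hence $\mathcal T$ is invertible on matrices of trace zero, and its inverse has norm at most $2/\gamma$. The matrix $|B|^{-1}\sum_i\delta_ix_ix_i^T/\|x_i\|^2$ has trace zero. Let $L$ be its preimage, and take
\[
D_i=\Sigma^{-1}\big(\delta_ix_i/\|x_i\|^2-\Pi_iLx_i\big).
\]
Then $\sum_iD_ix_i^T=0$ by the choice of $L$, and $x_i^T\Sigma D_i=\delta_i$ because $x_i^T\Pi_i=0$.
\end{proof}

\paragraph{Step 1: the coefficients exist.}
We have $s_i\asymp1$ and $\ell=O(1)$. So, uniformly over $\lambda\in\mathcal I$,
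\[
\rho_i(\lambda)\asymp\ell,\qquad w_i\asymp\frac e{n\ell},\qquad e_i(\lambda)\asymp\frac en .
\]
Also $k\to\infty$, $k=o(\sqrt n)$, $t=o(e^2)$, and $b=(1+o(1))e/\tau$.

Apply Lemma~\ref{lem:part} with $\xi_i$ made up of $x_ix_i^T$, $\E[\lambda_i^*]x_ix_i^T/\ell$, $n\bar e_i/e$, and the linear map $L\mapsto\Pi_iLx_ix_i^T$. For large $n$, every block satisfies the hypothesis of Lemma~\ref{lem:alg}. With $A_B=\sum_{i\in B}\lambda_i^*x_ix_i^T$, we also have
\begin{equation}\label{eq:bal}
\pi_B=\frac{1+o(1)}K,\qquad\omega_j\to\frac12,\qquad\E A_B=\frac AK+o(k\ell).
\end{equation}
For all reports, $\|g_i\|=O(1/n)$ and
\begin{equation}\label{eq:g}
\sum_{i\in B}g_ix_i^T=\pi_BI .
\end{equation}

In~\eqref{eq:a}, the right side is of order $\ell e/n$. The term containing $\|g_i\|^2$ is $O(1/n^2)$, which is negligible because $n\ell e\to\infty$. So Lemma~\ref{lem:alg}(a) gives a solution with $a_i\asymp\ell e/n$.

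In the second equation of~\eqref{eq:D}, the right sides sum over $B$ to $\sum_{i\in B}\bar e_i=e\pi_B$. By~\eqref{eq:g}, the terms $(e/\tau)x_i^T\Sigma g_i$ have the same sum. So Lemma~\ref{lem:alg}(b) gives a solution with $\|D_i\|=O(e/n)$.

\paragraph{Step 2: the factors are positive.}
For all $z_i$ and $u$,
\[
a_iz_i^2-2z_iD_i^Tu\ge-\frac{\|D_i\|^2\|u\|^2}{a_i}=-O\Big(\frac e{n\ell}\Big)\|u\|^2 .
\]
Moreover $|\phi_i|=O(w_i\ell)=O(e/n)$ on $\mathcal I$, $\nu_i=O(1/(n\ell))=o(1)$, and $\E^*a_iz_i^2=O(e/n)$. Summing over a block gives
\[
h_B(u)\ge-O\Big(\frac{ke}{n\ell}\Big)(1+\|u\|^2)=-O\Big(\frac{e^2}k\Big)(1+\|u\|^2).
\]
Since $t=e^2/\sqrt k$ and $\omega_j\to1/2$, every factor in~\eqref{eq:est} is positive for large $n$, whatever the reports are.

\paragraph{Step 3: the other blocks drop out.}
Call an agent \emph{compliant} if she chooses $\lambda_l^*$ and is truthful. Write $\epsilon_l=\ty_l-\theta_l$. In every block $z=P\epsilon_B$, and $\sum_lz_lD_l=\sum_l\epsilon_lD_l$ by the first equation of~\eqref{eq:D}.

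In a block of compliant agents, the precisions and the $\epsilon_l$ are independent of $\beta$. Also, $\epsilon_l$ has mean zero given the precisions, and $\E\phi_l(\lambda_l^*)=0$. So $\E[h_B(u)\mid\beta]=0$ for every fixed $u$.

Now let $i\in B\subset N_1$ use any strategy, and let everyone else comply. The case $i\in N_2$ is symmetric. Given $\beta$, the reports of different agents are independent. In the product over $N_1$, condition on $\beta$ and on the reports in $B\cup N_2$. The factors other than that of $B$ are then independent with mean one. In the product over $N_2$, condition on $\beta$ and on the reports in $N_1$. All factors are then independent with mean one. Since $\E\zeta=0$ and $\|\zeta\|=1$, it follows that
\begin{equation}\label{eq:reduced}
\E\big[\|\Delta\|^2\mid\beta,\tl_i,\ty_i\big]
=\E\big[\|(1-b)\tilde\beta-\beta\|^2+T_1+T_2+h_B(\tilde\beta_2)\ \big|\ \beta,\tl_i,\ty_i\big].
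\end{equation}

\paragraph{Step 4: the scoring rule.}
Put $\eta=\ty_i-\theta_i$. By~\eqref{eq:g},
\[
\tilde\beta=\beta+\sum_lg_l\epsilon_l,\qquad\tilde\beta_j=\beta+\omega_j^{-1}\sum_{l\in N_j}g_l\epsilon_l .
\]
We evaluate the right side of~\eqref{eq:reduced}. First average over the reports in $N_2$, and over the noise of the other agents in $N_1$ given their precisions. We drop terms that do not depend on agent $i$'s report. These include the variance terms from other blocks, since their weights $g_l$ depend only on their own blocks. With $G=\sum_{l\in B\setminus\{i\}}\|g_l\|^2/\lambda_l^*$, the contributions are
\begin{align*}
\|(1-b)\tilde\beta-\beta\|^2:&\quad(1-b)^2\big(\|g_i\|^2\eta^2+G\big)-2b(1-b)\,\eta\,g_i^T\beta,\\
T_1:&\quad(t/\omega_1)\big(\|g_i\|^2\eta^2+G\big)+2t\,\eta\,g_i^T\beta,\\
h_B(\tilde\beta_2):&\quad\eta^2\sum_{m\in B}a_mP_{im}^2+\sum_{l\in B\setminus\{i\}}\frac1{\lambda_l^*}\sum_{m\in B}a_mP_{lm}^2-2\eta D_i^T\beta+\phi_i(\tl_i)\theta_i^2 .
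\end{align*}
The last line uses $\E[\tilde\beta_2\mid\beta]=\beta$ and $\E[(x_l^T\tilde\beta_2)^2-\nu_l\mid\beta]=\theta_l^2$. The term $T_2$ contributes nothing.

By~\eqref{eq:a}, the total coefficient of $1/\lambda_l^*$ is $w_l\rho_l(\lambda_l^*)^2$, which does not depend on agent $i$'s report. Write $\rho=\rho_i(\tl_i)$. By~\eqref{eq:a} and~\eqref{eq:b}, what remains is
\[
w_i\rho^2\eta^2-2\eta\Big(\frac e\tau g_i+D_i\Big)^T\beta+\phi_i(\tl_i)\theta_i^2 .
\]

Next average over $\beta$ given $\theta_i$ and agent $i$'s report. That report depends on $\beta$ only through $\theta_i$, so the conditional mean of $\beta$ is $\Sigma x_i\theta_i/s_i$. Apply~\eqref{eq:D} and average over the other precisions. The term $\bar e_{i^+}-e_{i^+}(\lambda_{i^+}^*)$ has mean zero, and $e_i(\tl_i)/s_i=w_i\rho(1-\rho)$. Up to a fixed polynomial in $\theta_i$, we are left with
\[
w_i\big(\rho^2\eta^2-2\rho(1-\rho)\eta\theta_i+(1-\rho)^2\theta_i^2\big)=w_i(\rho\,\ty_i-\theta_i)^2 .
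\]
Taking expectations proves~\eqref{eq:score}, with both sides possibly infinite. The replacement of reports outside $\mathcal I$ does not change $\rho\,\ty_i$.

For any precision $\lambda$, the posterior mean minimizes the squared error, and the minimum is $1/(\lambda+1/s_i)$. So the agent's problem reduces to~\eqref{eq:star}. This proves (i).

\paragraph{Step 5: the risk.}
When everyone complies, $\|\hat\beta\|$ is bounded by a polynomial in the labels, because $T_j\ge t$. Hence all its moments are finite. By Step 3, $\E^*v=\E^*(T_1+T_2)=O(t)$. Therefore
\[
R=b^2\tau+(1-b)^2\sum_B\pi_B^2\,\E\tr A_B^{-1}+O(t).
\]
The eigenvalues of $A_B/(k\ell)$ always lie in a fixed compact subset of $(0,\infty)$. By independence, $\E\|A_B-\E A_B\|_F=O(\ell\sqrt k)$. With~\eqref{eq:bal}, this gives $\E\tr A_B^{-1}=(1+o(1))K\tr A^{-1}$. So the sum over blocks is $(1+o(1))\tr A^{-1}$. Since $b=(1+o(1))e/\tau$ and $t=o(e^2)$, part (ii) follows.\qed

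\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

\paragraph{The design problem.}
We have $\bar r_i\in[\gamma,1/\gamma]$. The constant vector with entries $\gamma^{1/p}$ is feasible in~\eqref{eq:V}, and every feasible vector has average at most $\gamma^{-1/p}$. Hence $V_n\asymp1$.

Let $u$ be a minimizer and put $Q=\frac1n\sum_iu_ix_ix_i^T$. The eigenvalues of $Q$ lie in $[1/V_n,\gamma^{-1/p}]$. The constraint binds, and the optimality conditions read
\[
\|Q^{-1}x_i\|^2=V_n\,\bar r_iu_i^{p-1}.
\]
No $u_i$ can vanish, because $p>1$ and $x_i\ne0$. The multiplier is found by multiplying by $u_i$ and summing. It follows that $u_i\asymp1$.

For $e>0$ define
\[
G_n(e)=\frac{e^2}\tau+\frac{V_n}n\Big(\frac{pn}e\Big)^{1/p},\qquad
e^*=\Big(\frac{V_n\tau}2\Big)^{p/(2p+1)}(pn)^{-(p-1)/(2p+1)} .
\]
Direct substitution gives
\begin{equation}\label{eq:G}
R_n^*=\frac{(2p+1)(e^*)^2}\tau,\qquad
G_n(xe^*)=R_n^*\,\frac{x^2+2p\,x^{-1/p}}{2p+1}.
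\end{equation}
The last fraction has its unique minimum, equal to $1$, at $x=1$. It tends to infinity as $x\to0$ or $x\to\infty$.

\paragraph{Lower bound.}
Consider regular equilibria with $R\le2R_n^*$. Then $R\to0$, so $A$ is invertible and $e>0$. H\"older's inequality gives $\E[r_i\lambda_i^p]\ge\bar r_i(\E\lambda_i)^p$. Thus the vector with entries $(pn/e)^{1/p}\E\lambda_i$ is feasible in~\eqref{eq:V}, and
\begin{equation}\label{eq:trA}
\tr A^{-1}\ge\frac{V_n}n\Big(\frac{pn}e\Big)^{1/p}.
\end{equation}
Theorem~\ref{thm:ineq}(i) gives $e=O(\sqrt R)$ and
\begin{equation}\label{eq:bias}
b^2\tau\ge\frac{(e-dR/2)_+^2}\tau\ge\frac{e^2-deR}\tau=\frac{e^2}\tau-o(R_n^*).
\end{equation}
So the first and third terms of~\eqref{eq:pyth} alone add up to at least
\[
(1-o(1))G_n(e)-o(R_n^*)\ge(1-o(1))R_n^* .
\]

\paragraph{Upper bound.}
Let $\ell=(e^*/(pn))^{1/p}\asymp n^{-3/(2p+1)}$, and take $w_i=p\bar r_i(\ell u_i)^{p-1}/s_i^2$. The first-order condition of~\eqref{eq:star} is
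\[
r_i\lambda^{p-1}(1+\lambda s_i)^2=\bar r_i(\ell u_i)^{p-1}.
\]
Its solution is $\lambda_i^*=(1+O(\ell))\,\ell u_i(\bar r_i/r_i)^{1/(p-1)}$, which is interior for large $n$. By the definition of $\bar r_i$,
\[
\E\lambda_i^*=(1+o(1))\,\ell u_i,\qquad\E[r_i(\lambda_i^*)^p]=(1+o(1))\,\bar r_i(\ell u_i)^p .
\]
Hence $e=(1+o(1))e^*$ and $\tr A^{-1}=(1+o(1))V_n/(n\ell)$. Moreover $e\to0$ and $n\ell e\asymp n^{(p-1)/(2p+1)}\to\infty$. Theorem~\ref{thm:truth} applies and gives risk $(1+o(1))G_n(e^*)=(1+o(1))R_n^*$. This proves (i).

\paragraph{Proof of (ii).}
Suppose that $R=(1+o(1))R_n^*$. By the lower bound, the second and fourth terms of~\eqref{eq:pyth} are $o(R)$, and $G_n(e)\le(1+o(1))R_n^*$. By~\eqref{eq:G}, $e/e^*\to1$. In particular $b\tau\ge e-dR/2>0$ for large $n$.

By~\eqref{eq:bias} and~\eqref{eq:trA}, the first and third terms of~\eqref{eq:pyth} are asymptotically at least $R/(2p+1)$ and $2pR/(2p+1)$. Their sum is at most $R$, so both bounds are asymptotic equalities. Finally,
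\[
\hat\beta-(1-b)(\beta+A^{-1}U)=(bI-H)\beta+(bI-H)A^{-1}U+\Delta^\perp .
\]
We have seen that the first and last terms have mean square $o(R)$. So does the middle one, because $\|bI-H\|\to0$ and $\tr A^{-1}=O(R)$.\qed

\section{Proof of Theorem~\ref{thm:pos}}\label{app:pos}

\paragraph{The scalarization.}
Since $F$ is increasing and $M\preceq RI$, we have $F(M)\le F(I)R^q$. By convexity, $F(M)\ge F(I)+\tr(\nabla F(I)(M-I))$. The right side is at least $1$ when $\tr M$ equals a large enough constant. By homogeneity, $F(M)\asymp R^q$. Convexity also gives
\[
R\tr\nabla F(M)\le F(M+RI)\le F(I)(2R)^q,
\]
so $\|\nabla F(M)\|=O(R^{q-1})$. Put $\varrho=n^{-(p-1)/(2p+2q-1)}$. We show that the optimal estimation cost is of order $\varrho^{2q}$.

\paragraph{Lower bound.}
We may assume $R\le\sigma/4$. Theorem~\ref{thm:ineq}(i) then gives $e=O(R^{q-1/2})$. With~\eqref{eq:Re}, we get $R^{p+q-1/2}=\Omega(n^{1-p})$. Hence $R=\Omega(\varrho^2)$ and $F(M)=\Omega(\varrho^{2q})$.

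\paragraph{Upper bound.}
Fix a multiple $W_0\succeq I$ of $\nabla F(I)$. Let $C_1\ge1$ be a constant to be chosen, and put $M^*=C_1\varrho^2I$. Then $\nabla F(M^*)=\kappa W_0$, where $\kappa\asymp(C_1\varrho^2)^{q-1}$.

Consider the auxiliary game with costs $\E c_i(\lambda_i)/\kappa+\tr(W_0M)$. The change of variables $\beta\mapsto W_0^{1/2}\beta$, $x_i\mapsto W_0^{-1/2}x_i$ turns it into a game with $F=\tr$. It preserves Assumption~\ref{as:x}, with a smaller constant. Indeed, $\|\Pi_iLx_i\|$ is the distance from $Lx_i$ to the line $\R x_i$, and conjugating $L$ by $W_0^{-1/2}$ preserves its trace and changes this distance by a bounded factor.

Take $\ell=1/(n\varrho^2)$, which tends to $0$, and take $w_i=\ell^{p-1}/\kappa$. In the auxiliary game $\lambda_i^*\asymp\ell$, and the total incentive is of order
\[
n\ell^p/\kappa\asymp C_1^{1-q}\varrho .
\]
The implied constants do not depend on $C_1$. The hypotheses of Theorem~\ref{thm:truth} hold, since $\varrho\to0$ and $n\ell\varrho=1/\varrho$. We obtain a truthful equilibrium whose error matrix $M_0$ satisfies $\tr(W_0M_0)\le C_2\varrho^2$ for large $n$, with $C_2$ independent of $C_1$.

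Choose $C_1=\max(1,C_2)$, so that $M_0\preceq M^*$. Add independent $\mathcal N(0,M^*-M_0)$ noise to the output. The profile remains an equilibrium of the auxiliary game, and its error matrix is now exactly $M^*$. Suppose that agent $i$ deviates to a precision $\lambda_i'$ and any reporting rule, giving a finite error matrix $M'$. By convexity and the equilibrium condition of the auxiliary game,
\[
F(M')-F(M^*)\ge\kappa\tr\big(W_0(M'-M^*)\big)\ge\E c_i(\lambda_i^*)-\E c_i(\lambda_i').
\]
So the profile is a regular equilibrium of the original game, with $F(M^*)\asymp\varrho^{2q}$.

\paragraph{Social cost.}
In this equilibrium the disclosure costs sum to $O(n\ell^p)=O(\varrho^{2q-1})=o(n\varrho^{2q})$. The optimal equilibrium social cost is therefore of order $n\varrho^{2q}$.

In the definition of $\opt$, a profile with average precision $\bar\lambda$ costs $\Omega(n\bar\lambda^p+n(n\bar\lambda)^{-q})$, and constant profiles attain this order. Optimizing over $\bar\lambda$ gives $\opt\asymp n^{1-pq/(p+q)}$. The ratio of the two costs has exponent
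\[
\frac{pq}{p+q}-\frac{2q(p-1)}{2p+2q-1}=\frac q{p+q}\cdot\frac{p+2q}{2p+2q-1},
\]
as claimed.\qed

\section{Proof of Proposition~\ref{prop:free}}\label{app:free}

By homogeneity, for large $n$ the socially optimal profile $\lambda^\circ$ is a multiple of order $n^{-1/(p+1)}$ of the minimizer of~\eqref{eq:V}. In particular it is interior. Let $A$ be its information matrix, and put $g_i=\lambda_i^\circ A^{-1}x_i$. Then $\|g_i\|\asymp1/n$, and the first-order conditions read
\[
(\lambda_i^\circ)^2c_i'(\lambda_i^\circ)=n\|g_i\|^2 .
\]
Lemma~\ref{lem:alg}(a), applied with $B=N$, gives $a_l>0$ such that $\sum_la_lP_{il}^2=(n-1)\|g_i\|^2$.

Let $z=P\ty$, and let $\chi_l>0$ be the variance of $z_l$ under $\lambda^\circ$ and truthful reports. For an integer $m\ge1$, publish
\[
\hat\beta=\sum_ig_i\ty_i+\sqrt v\,\zeta,\qquad
v=\frac1m\sum_l\frac{a_l\,z_l^{2m}}{(2m-1)!!\,\chi_l^{m-1}} .
\]
Under $\lambda^\circ$ and truthful reports this estimator is unbiased, and its risk is $\tr A^{-1}+\frac1m\sum_la_l\chi_l$ for every $\beta$. So its social cost tends to $\opt$ as $m\to\infty$.

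Suppose that all agents except $i$ follow this profile. Given $\beta$ and $\eta=\ty_i-\theta_i$, the risk is $\Psi(\eta)$, where $\Psi$ is an even polynomial with nonnegative coefficients that does not depend on $\beta$. If agent $i$ is truthful with precision $\lambda$, the risk is
\[
\E\Psi(Z_i/\sqrt\lambda)=\text{const}+\frac{\|g_i\|^2}\lambda+\frac1m\sum_la_l\chi_l\Big(1+\frac{P_{il}^2}{\chi_l}\Big(\frac1\lambda-\frac1{\lambda_i^\circ}\Big)\Big)^m .
\]
This is convex in $\lambda$. Its derivative at $\lambda_i^\circ$ is $-n\|g_i\|^2/(\lambda_i^\circ)^2=-c_i'(\lambda_i^\circ)$. So $\lambda_i^\circ$ is a best response, which proves case (a).

In case (b), the worst-case risk is at least the average risk under $\theta_i\sim\mathcal N(0,s)$, for every $s$. Since $\Psi$ is even and convex, the posterior mean is the best report under this prior. The average risk is therefore at least $\E\Psi(Z_i/\sqrt{\lambda+1/s})$, also when $\lambda$ is randomized. As $s\to\infty$, this increases to the risk of truthful reporting. So altering the label never helps, and case (b) follows from case (a).\qed

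\end{document}
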